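\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{varrem}[Thm]{}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rems}[Thm]{Remarks}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fr}{\mathfrak}

\begin{document}
\title[]{On Losert's Embedding Theorem for Groups with Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Losert's theorem that, modulo a compact normal
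subgroup, every compactly generated locally compact group of polynomial growth
is a closed co-compact subgroup of some $N\rtimes K$, with $N$ a simply
connected nilpotent Lie group and $K$ compact. Uniqueness is proved first.
Existence then follows by induction along a series with compact or infinite
cyclic factors.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction and Main results}

A locally compact (l.c.) group $G$, generated by a compact symmetric
neighbourhood $\Omega$ of the identity $e$, has {\it polynomial growth} if the
Haar measure of $\Omega^m$ is bounded by a polynomial in $m$. For discrete $G$
this forces a nilpotent subgroup of finite index (Gromov \cite{Gr}). In general
there need not even be a co-compact nilpotent subgroup. The structure of such
groups is given by three theorems of Losert \cite{Lo3}, whose numbering we
keep. The central one is Theorem~\ref{th2}. Throughout, $N$ and $N'$ stand for
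connected, simply connected nilpotent Lie groups.

\begin{Th}\label{th1}
Suppose that $G$ is l.c., compactly generated and of polynomial growth, and
that $\{e\}$ is its only compact normal subgroup. Then $G=N_1L$, where $N_1$ is
a closed connected nilpotent normal subgroup and $L$ is a closed subgroup
having a closed nilpotent normal subgroup $L_1$ with $L/L_1$ compact.
\end{Th}

In terms of the largest nilpotent normal subgroups, as in \cite{Lo3}, this
gives $G=\nil(G)L$ with $L/\nil(L)$ compact.

\begin{Th}\label{th2}
Every group $G$ as in Theorem~\ref{th1} is topologically isomorphic to a closed
co-compact subgroup of some $N\rtimes K$, where $K$ is a compact group acting
faithfully on $N$. One can arrange that $NG$ is dense in $N\rtimes K$.
\end{Th}

The density condition makes the embedding unique.

\begin{Th}\label{th3}
Let $H=N\rtimes K$ and $H'=N'\rtimes K'$ with $K,K'$ compact, and let $j,j'$ be
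topological isomorphisms of an l.c.\ group $G$ onto closed co-compact subgroups
of $H,H'$. Suppose that $Nj(G)$ is dense in $H$ and that the action of $K'$ is
faithful. Then $j'=\Phi\circ j$ for exactly one continuous homomorphism
$\Phi\colon H\to H'$. Its image is the closure of $N'j'(G)$, and its kernel is
the kernel of the action of $K$ on $N$.
\end{Th}

The proof in \cite{Lo3} starts from the theory of non-connected radicals in
\cite{Lo2}. It extends the semisimple splitting of Wang \cite{Wan} to a class
of non-connected solvable Lie groups, proves a conjugacy theorem for the
splittings, and obtains Theorems~\ref{th1}, \ref{th2}, \ref{th3} in this order.

We go in the opposite direction. The group $G$ has a subnormal series whose
factors are compact or infinite cyclic; a factor $\R$ counts as $\Z$ followed
by a circle. If one term of the series has been embedded, uniqueness shows that
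its automorphisms are induced by affine maps of $N$. The passage to the next
term then needs only the splitting of a compact extension, or the Jordan
decomposition of one matrix. Radicals of non-connected groups, Wang's theory,
Malcev completions and the previously known connected case are not used. As in
\cite{Lo3}, we take for granted Gromov's theorem and the reduction to Lie
groups in \cite{Lo1}.

Section~1 states the results that we quote. Section~2 treats uniqueness and
Section~3 completes the proofs of Theorems~\ref{th2} and~\ref{th3}. In
Section~4 we deduce Theorem~\ref{th1}. The sources of the methods are discussed
in Remarks~\ref{rems}.

\section{Notations and auxiliary results}

\begin{varrem}\label{copci}
From now on l.c.\ groups are $\sigma$-compact, as are all those in the
theorems, and homomorphisms are continuous. Thus surjective homomorphisms
between l.c.\ groups are open (\cite{HR}\;Th.\,5.29). $G^0$ is the identity
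component of $G$, and Lie algebras are denoted by gothic letters. A subgroup
$A$ of $B$, closed or not, is {\it co-compact} if $B=AC$ for a compact set $C$.

Following \cite{Co}, a homomorphism is called {\it copci} if it is continuous
and proper with co-compact image. Its kernel is then compact and its image
closed; if injective, it is a topological embedding. Compositions of copci
homomorphisms are copci. Moreover, for homomorphisms $\psi\colon A\to B$ and
$\chi\colon B\to D$,
\begin{equation}\label{cancel}
\text{if $\psi(A)$ is co-compact and $\chi\psi$ is copci, then $\chi$ is copci.}
\end{equation}
Indeed, if $B=\psi(A)C$ and $F\subseteq D$ is compact, then
$\chi^{-1}(F)\subseteq\psi(F_1)C$ for the compact set
$F_1=(\chi\psi)^{-1}(F\chi(C)^{-1})$.
\end{varrem}

\begin{varrem}\label{growth}
{\it Growth.} The term ``polynomial growth'' will include compact generation.
We use the following results.
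\begin{enumerate}
\item[(a)] Polynomial growth passes to quotients and to compactly generated
closed subgroups. If $A\to B$ is copci, then $A$ has polynomial growth iff $B$
has. Connected nilpotent Lie groups have polynomial growth, and connected
semisimple Lie groups have it only when they are compact (\cite{Gu},
\cite{Je}).
\item[(b)] A discrete group of polynomial growth has a nilpotent subgroup of
finite index (\cite{Gr}).
\item[(c)] An l.c.\ group of polynomial growth has a compact normal subgroup
whose quotient is a Lie group (\cite{Lo1}\;Th.\,2).
\end{enumerate}
By a {\it CZ-series} of $G$ we mean a chain of closed subgroups
$\{e\}=G_0\subseteq\dots\subseteq G_r=G$, each normal in the next, such that
every $G_{i+1}/G_i$ is compact or isomorphic to the discrete group $\Z$. All
its terms are compactly generated. They need not be normal in~$G$.
\end{varrem}

\begin{Lem}\label{series}
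Every l.c.\ group $G$ of polynomial growth has a CZ-series.
\end{Lem}
\begin{proof}
The existence of such a series is preserved by group extensions. By (c) we may
take $G$ to be a Lie group. Let $R$ be the connected solvable radical of $G^0$.
By (b), $G/G^0$ has a series with finite or cyclic factors. By (a), $G^0/R$ is
compact. The closures of the terms of the derived series of $R$ have connected
abelian factors $\R^p\times(\R/\Z)^q$, and such a factor contains $\Z^p$ with
compact quotient.
\end{proof}

\begin{varrem}\label{nilp}
{\it Nilpotent groups.} The map $\exp\colon\fr n\to N$ is a diffeomorphism, and
it identifies $\Aut(N)$ with $\Aut(\fr n)\subseteq\GL(\fr n)$. Hence $N$ is
divisible, its compact subgroups are trivial, and the fixed group $N^K$ of any
set $K$ of automorphisms is connected. A connected Lie subgroup $M$ is closed
and simply connected, and $N/M$ is diffeomorphic to a vector space. So $M$ is
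co-compact only if $M=N$.

We regard $\Aff(N)=N\rtimes\Aut(N)$ as a group of transformations of $N$, the
first factor acting by left translations.
\end{varrem}

\begin{varrem}\label{split}
{\it Compact extensions. If $N$ is a closed normal subgroup of an l.c.\ group
$E$ and $E/N$ is compact, then $E=N\rtimes K$ for a compact subgroup $K$. Every
compact subgroup of $E$ can be conjugated into $K$ by an element of $N$.}

For vector groups $N$ this is a classical result of Iwasawa, proved by
averaging (\cite{Bou}\;VII,\,\S3,\,no.\,2; see also \cite{Ho}\;Ch.\,III). The
general case follows by induction on the nilpotency class. If $Z$ is the centre
of $N$, write $E/Z=(N/Z)\rtimes(E_1/Z)$ and $E_1=Z\rtimes K$; a compact
subgroup is conjugated first into $E_1$, then into $K$. In particular all
complements to $N$ are conjugate, so the second assertion holds for each of
them.
\end{varrem}

\begin{varrem}\label{alg}
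{\it Algebraic groups.} An {\it algebraic} group will be a Zariski closed
subgroup of some $\GL(d,\R)$. Topological terms without the prefix ``Zariski''
refer to the Euclidean topology. Normalizers of algebraic groups are algebraic,
and Zariski closures of nilpotent groups are nilpotent. We need four more
standard facts (see \cite{Bor}\;\S\S\,4,\,5, \cite{OV}\;Ch.\,3,
\cite{Mor}\;Ch.\,4).
\begin{enumerate}
\item[(a)] An algebraic normal subgroup of an algebraic group is the kernel of
a rational representation.
\item[(b)] The image of a rational representation of an algebraic group is
closed and has finite index in its Zariski closure. Unipotent elements are
mapped to unipotent elements.
\item[(c)] Let $g=su$ be the multiplicative Jordan decomposition. An algebraic
group containing $g$ contains the semisimple part $s$ and all
$u^t=\exp(t\log u)$, $t\in\R$. These commute with $s$. If the eigenvalues of
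$g$ have modulus $1$, the closure of $\langle s\rangle$ is compact.
\item[(d)] If $U$ is a connected Lie group of unipotent matrices and $C$ is a
compact linear group normalizing $U$, then $U$, $C$ and $UC$ are algebraic.
\end{enumerate}
In (d), the assertion on $UC$ follows from the other two. The complex Zariski
closures of $U$ and $C$ meet in a unipotent group defined over $\R$ with no
real point but $e$, hence trivially. Their product is a complex algebraic
group, and by uniqueness of the factorization its real points form $UC$.
\end{varrem}

\begin{varrem}\label{standard}
Call $H=N\rtimes K$ a {\it standard group} if $K$ is compact and acts
faithfully. Then $H$ is a closed subgroup of $\Aff(N)$.

We recall its usual linear representation (compare \cite{Au}\;p.\,239). Take
exponential coordinates on $N$ adapted to the lower central series, and give
weight $i$ to those belonging to the $i$-th factor. Let $\mathcal P_i$ be the
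space of polynomials of weighted degree at most $i$. Automorphisms preserve
$\mathcal P_i$. By the Campbell--Hausdorff formula, so do left translations,
and these act trivially on $\mathcal P_i/\mathcal P_{i-1}$. For $c$ the class
of $N$, the space $\mathcal P_c$ contains all coordinates, so $H$ acts
faithfully on it. Here $N$ acts unipotently, and $xk$ has the same eigenvalues
as $k$ for $x\in N$, $k\in K$.

By \ref{alg}\,(d), we can thus regard {\it $H$ as an algebraic group, with $N$
unipotent, in which all eigenvalues have modulus $1$}.
\end{varrem}

\section{The graph technique}

\begin{Def}\label{hull}
A {\it hull} of an l.c.\ group $G$ is a copci homomorphism $j$ from $G$ to a
standard group $H=N\rtimes K$ such that $Nj(G)$ is dense in $H$.
\end{Def}

We do not ask $j$ to be injective. Any copci homomorphism to a standard group
becomes a hull when $K$ is replaced by the closure of the projection of $j(G)$.

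\begin{Lem}\label{cocompact}
Let $B$ be a co-compact subgroup of a standard group $H=N\rtimes K$.
\begin{enumerate}
\item[(i)] The Zariski closure of $B$ contains $N$.
\item[(ii)] A compact subgroup $C$ of $H$ that is normalized by $B$ is trivial.
\item[(iii)] If $B$ is nilpotent, then $B\subseteq N$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $C$ is algebraic, all the assumptions pass to the Zariski closure of $B$.
So let $B$ be algebraic.

(i): Take a rational representation $\rho$ of $H$ with kernel $N$. Then
$NB=\rho^{-1}(\rho(B))$ is closed by \ref{alg}\,(b), so
$N/(N\cap B)\cong NB/B$ is compact. By \ref{alg}\,(c), $N\cap B$ is connected.
Hence it equals $N$.

(ii): By (i), $N$ normalizes $C$, so $[N,C]\subseteq N\cap C=\{e\}$. Now
\ref{split} gives $C\subseteq K$, and $C$ is trivial because $K$ acts
faithfully.

(iii): By (i), $B=N\rtimes(B\cap K)$. As $B$ is nilpotent, $B\cap K$ acts
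unipotently on $\fr n$. A compact group of unipotent matrices is trivial.
\end{proof}

\begin{Lem}\label{syndetic}
Let $G$ have a CZ-series and let $\pi\colon G\to\GL(d,\R)$ be a homomorphism
such that all eigenvalues of all $\pi(g)$ have modulus $1$. Then $\pi(G)$ is
co-compact in its Zariski closure $L$.
\end{Lem}
\begin{proof}
We use induction on the length of the series, the trivial group being clear.
Let $A$ be the term preceding $G$ and let $L_A$ be the Zariski closure of
$\pi(A)$. Then $L_A=\pi(A)C_1$ with $C_1$ compact. Since $L_A$ is normal in
$L$, it is the kernel of a rational representation $\rho$ of $L$.

If $G/A$ is compact, then $\rho\pi(G)$ is compact, hence algebraic. Its
preimage $\pi(G)L_A$ is therefore all of $L$, and $L=\pi(G)C_1$.

Otherwise $G=\langle g\rangle A$. Let $\pi(g)=su$ be the Jordan decomposition,
$S$ the closure of $\langle s\rangle$ and $U=\{u^t:t\in\R\}$. By \ref{alg}, $S$
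is compact, $US\subseteq L$, and $\rho(U)\rho(S)$ is algebraic. Its preimage
$USL_A$ contains $\pi(G)$, so it equals $L$. We have
$US=\langle\pi(g)\rangle C_2$ with $C_2=\{u^t:0\le t\le1\}S$. Thus
$L=\langle\pi(g)\rangle L_AC_2=\pi(G)C_1C_2$.
\end{proof}

\begin{Pro}\label{rigid}
Let $G$ have a CZ-series, let $j\colon G\to H=N\rtimes K$ be a hull, and let
$j'$ be a copci homomorphism from $G$ to a standard group $H'=N'\rtimes K'$.
Then there is exactly one homomorphism $\Phi\colon H\to H'$ with $\Phi j=j'$.
It is injective and copci, and $\Phi(N)=N'$.
\end{Pro}
\begin{proof}
Let $L\subseteq H\times H'$ be the Zariski closure of
$\{(j(g),j'(g)):g\in G\}$, with projections $p\colon L\to H$ and
$p'\colon L\to H'$. By Lemma~\ref{syndetic} and \eqref{cancel}, $p$ is copci.
The compact group $p'(\ker p)$ is normalized by $j'(G)$, so it is trivial by
Lemma~\ref{cocompact}\,(ii). Hence $p$ is injective.

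The closed group $p(L)$ has finite index in its Zariski closure, which contains
$N$ by Lemma~\ref{cocompact}\,(i). A divisible group has no proper subgroup of
finite index, so $p(L)\supseteq Nj(G)$, and $p(L)=H$. Thus $p$ is a topological
isomorphism. The homomorphism $\Phi=p'p^{-1}$ has graph $L$ and satisfies
$\Phi j=j'$.

Now let $\Psi$ be any homomorphism with $\Psi j=j'$. It is copci by
\eqref{cancel}, and its kernel is trivial by Lemma~\ref{cocompact}\,(ii). The
group $\Psi(N)$ is closed, connected, nilpotent and co-compact in $H'$. By
Lemma~\ref{cocompact}\,(iii) and \ref{nilp}, $\Psi(N)=N'$. So the graph of
$\Psi|N$ is a connected unipotent group, normalized by the compact graph of
$\Psi|K$. By \ref{alg}\,(d) the graph of $\Psi$ is algebraic. It therefore
contains $L$, and $\Psi=\Phi$.
\end{proof}

\begin{Cor}\label{affine}
Let $A$ have a CZ-series and a hull $j\colon A\to H=N\rtimes K$.
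\begin{enumerate}
\item[(i)] For each topological automorphism $\alpha$ of $A$ there is
$a\in\Aff(N)$ with $a\,j(x)\,a^{-1}=j(\alpha(x))$ for all $x\in A$. Every such
$a$ normalizes $H$.
\item[(ii)] The centralizer $Z$ of $j(A)$ in $\Aff(N)$ is a connected, simply
connected nilpotent Lie group.
\end{enumerate}
\end{Cor}
\begin{proof}
(i): Proposition~\ref{rigid} gives $\Phi\colon H\to H$ with $\Phi j=j\alpha$.
By \ref{split} there is $n\in N$ such that $\Phi_1=n^{-1}\Phi(\cdot)\,n$ maps
$K$ into $K$. Put $b=\Phi_1|N\in\Aut(N)$. Applying $\Phi_1$ to $kyk^{-1}=k(y)$,
for $k\in K$, $y\in N$, gives $\Phi_1(k)\circ b=b\circ k$. So $\Phi_1$ is
conjugation by $b$ on both $N$ and $K$, and we can take $a=nb$. The last
assertion holds because $H$ is the closure of $Nj(A)$.

(ii): An element $a\in Z$ normalizes $H$ by (i), hence centralizes $H$ by
uniqueness in Proposition~\ref{rigid}. A transformation of $N$ commuting with
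the left translations is a right translation $y\mapsto yz$. All right
translations are affine, and they commute with $K$ exactly when $z\in N^K$.
Thus $Z\cong N^K$, and \ref{nilp} applies.
\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}

In the next two propositions, $A$ is a closed normal subgroup of an l.c.\ group
$G$. We assume that $A$ has a CZ-series and a hull $j\colon A\to H=N\rtimes K$.

\begin{Pro}\label{compactstep}
If $G/A$ is compact, then $G$ has a hull.
\end{Pro}
\begin{proof}
We first extend $j$ to a homomorphism $G\to\Aff(N)$. Consider the closed
subgroup
\[
P=\{(g,a):\ a\,j(x)\,a^{-1}=j(gxg^{-1})\text{ for all }x\in A\}
\]
of $G\times\Aff(N)$. By Corollary~\ref{affine}, the projection $P\to G$ is
surjective, with kernel $Z$ (identified with $\{e\}\times Z$). The graph $D$ of
$j$ is a closed normal subgroup of $P$, and the preimage of $A$ in $P$ is the
topological direct product $D\times Z$. So $P/D$ contains $Z$ as a closed
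normal subgroup, with compact quotient $G/A$.

By \ref{split}, $Z$ has a compact complement $Q/D$ in $P/D$. Then $Q$ is
closed, $P=ZQ$ and $Z\cap Q=\{e\}$. Hence $Q\to G$ is a topological
isomorphism, and $Q$ is the graph of a homomorphism
$\varphi\colon G\to\Aff(N)$. It extends $j$, as $Q\supseteq D$.

Write $G=AC$ with $C$ compact, and let $\ell\colon\Aff(N)\to\Aut(N)$ be the
projection. Then $\ell\varphi(G)\subseteq K\,\ell\varphi(C)$. So the closure
$K'$ of $\ell\varphi(G)$ is a compact group, and it contains $K$. The inclusion
$H\to N\rtimes K'$ is copci, hence so is $\varphi|A\colon A\to N\rtimes K'$. By
\eqref{cancel}, $\varphi\colon G\to N\rtimes K'$ is a hull.
\end{proof}

\begin{Pro}\label{cyclicstep}
If $G/A\cong\Z$ and $G$ has polynomial growth, then $G$ has a hull.
\end{Pro}
\begin{proof}
(a) Write $G=A\rtimes\langle g\rangle$. By Corollary~\ref{affine} there is
$a=nb$, with $n\in N$, $b\in\Aut(N)$, such that
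$a\,j(x)\,a^{-1}=j(gxg^{-1})$ for $x\in A$. Then $b$ normalizes $H$ and
$K=H\cap\Aut(N)$. The set
\[
E=\{(hb^m,m):h\in H,\ m\in\Z\}=\{(ha^m,m):h\in H,\ m\in\Z\}
\]
is a closed subgroup of $\Aff(N)\times\R$. Since $j$ is copci, so is the
homomorphism
\[
G\to E,\qquad xg^m\mapsto(j(x)a^m,m).
\]
It remains to embed $E$ as a closed co-compact subgroup in a standard group.

(b) We claim that the eigenvalues of $b$ on $\fr n$ have modulus $1$. Put
$V=N/[N,N]\cong\fr n/[\fr n,\fr n]$. By \ref{growth}\,(a), the group $E$, its
subgroup $N\rtimes_b\Z$ and the quotient $V\rtimes_b\Z$ have polynomial growth.
Let $B$ be a Euclidean unit ball in $V$, and let $\Omega$ consist of $B$ and
the two generators of $\Z$. For $m\in\Z$, the set $\Omega^{2|m|+2}$ contains
$B+b^mB$, hence the unit neighbourhood in $V$ of a segment of length
$\|b^m\|_V$. So $\|b^m\|_V$ is bounded by a polynomial in $|m|$, and the
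eigenvalues of $b$ on $V$ have modulus $1$. The claim follows, since the
factors of the lower central series of $\fr n$ are $b$-equivariant quotients of
tensor powers of $V$.

(c) Let $b=su$ be the Jordan decomposition in the algebraic group
$\Aut(\fr n)$. By (b), the closure $S$ of $\langle s\rangle$ is compact. For
$k\in K$ and $m\in\Z$,
\[
u^mku^{-m}=s^{-m}(b^mkb^{-m})s^m\in SKS .
\]
Thus the polynomial map $t\mapsto u^tku^{-t}$ is bounded on $\Z$, and so it is
constant. It follows that $s=bu^{-1}$ normalizes $K$. Hence $K'=KS$ is a
compact subgroup of $\Aut(N)$, and it commutes with all $u^t$.

(d) Consider the closed subgroups
\[
N'=\{(yu^t,t):y\in N,\ t\in\R\},\qquad H'=N'\,(K'\times\{0\})
\]
of $\Aff(N)\times\R$. The group $N'\cong N\rtimes\R$ is connected and simply
connected. It is nilpotent, since $\fr n$ acts trivially, and $\log u$
nilpotently, on each factor of the lower central series of $\fr n$. By (c),
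$K'$ normalizes $N'$, and it acts faithfully already on $N$. So
$H'=N'\rtimes K'$ is a standard group. It contains $E$, because
$ykb^m=yu^m(ks^m)$ for $y\in N$, $k\in K$. Finally, for $m\in\Z$, $0\le t\le1$
and $k\in K'$,
\[
(yu^{m+t}k,\,m+t)=(yb^m,m)\,(u^ts^{-m}k,\,t),
\]
and the last factor stays in a compact set. Thus $E$ is co-compact in $H'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th2}}]
Take a CZ-series of $G$ (Lemma~\ref{series}). Its terms have polynomial growth
by \ref{growth}\,(a). The trivial group has a hull, so by
Propositions~\ref{compactstep} and~\ref{cyclicstep} every term has one. In
particular there is a hull $j\colon G\to N\rtimes K$. Its kernel is a compact
normal subgroup, hence trivial, and $j$ is the required embedding.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th3}}]
By \ref{growth}\,(a), the groups $N$, $H$ and $G$ have polynomial growth, so
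$G$ has a CZ-series. Let $W$ be the kernel of the action of $K$. It is compact
and normal in $H$. If $q\colon H\to H/W$ is the quotient map, then $qj$ is a
hull. Proposition~\ref{rigid} gives a unique $\Phi_0\colon H/W\to H'$ with
$\Phi_0qj=j'$. Put $\Phi=\Phi_0q$. Its kernel is $W$. Its image is closed and
contains $\Phi(Nj(G))=N'j'(G)$ as a dense subgroup.

If also $\Psi j=j'$, then the compact group $\Psi(W)$ is normalized by $j'(G)$,
hence trivial by Lemma~\ref{cocompact}\,(ii). So $\Psi$ factors through $q$,
and $\Psi=\Phi$.
\end{proof}

\section{Subgroups of semidirect products}

\begin{Lem}\label{ideal}
Let $G$ be a closed co-compact subgroup of a standard group $H=N\rtimes K$,
with $NG$ dense. Then $\fr g$ is an ideal of $\fr h$ and
$[\fr k,\fr h]\subseteq\fr g$.
\end{Lem}
\begin{proof}
By Lemma~\ref{cocompact}\,(i), $G$ is Zariski dense in $H$. So $\fr g$ is
$\Ad(H)$-invariant, and we get a rational representation $\sigma$ of $H$ on
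$\fr h/\fr g$, trivial on $G^0$. By \ref{growth}\,(a),\,(b), $G/G^0$ has a
nilpotent subgroup of finite index. Hence the Zariski closure of $\sigma(G)$,
which contains $\sigma(H)$, has a closed nilpotent subgroup of finite index,
and $\sigma(H^0)$ is nilpotent. The Lie algebra of $\sigma(H^0)$ is
$\fr h/\fr g$ modulo its centre. So $\fr h/\fr g$ is nilpotent and
$\sigma(H^0)$ is unipotent. Its compact subgroup $\sigma(K^0)$ must then be
trivial.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th1}}]
Embed $G$ in $H=N\rtimes K$ by Theorem~\ref{th2}, with $NG$ dense. Put
$N_1=\exp(\fr g\cap\fr n)$ and $M=N^{K^0}$. Then $N_1\subseteq G$, and $N_1$ is
normalized by $G$ and, by Lemma~\ref{ideal}, by $N$. The group $M$ is
normalized by $K$. Complete reducibility and Lemma~\ref{ideal} give
$\fr n=[\fr k,\fr n]+\fr m=\fr n_1+\fr m$. So $N=N_1M$ and $H=N_1MK$. It
follows that $G=N_1L$ with $L=G\cap MK$.

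Write $K^0=T\Sigma$, where $T$ is the identity component of the centre of $K^0$
and $\Sigma$ is the compact connected group with Lie algebra $[\fr k,\fr k]$.
By Lemma~\ref{ideal}, $\Sigma\subseteq G$. The group $MT\cong M\times T$ is
closed, nilpotent and normal in $MK$, so $L_1=G\cap MT$ has these properties in
$L$. Since $L_1\Sigma=G\cap MK^0$ has finite index in $L$, the quotient $L/L_1$
is compact.
\end{proof}

\begin{Rems}\label{rems}
(a) All three theorems are due to Losert, and the subgroup $L$ above is
modelled on \cite{Lo3}\;Cor.\,4.9. For connected groups there is an earlier
embedding theorem of Abels (see \cite{Lo3}\;Rem.\,4.11\,(b)). Breuillard
(\cite{Br}\;Th.\,1.2) had used Wang's theory to embed a co-compact subgroup of
$G$ into a simply connected solvable Lie group.

(b) Section~2 adapts arguments that are familiar for solvable groups.
Algebraic hulls go back to Mostow \cite{Mos}; for their uniqueness see
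\cite{Ra}\;L.\,4.41. Lemma~\ref{syndetic} is a variant of the existence of
syndetic hulls (Fried and Goldman \cite{FG}). The method of extending a
homomorphism by taking such a hull of its graph is explained by Witte in
\cite{Wit}\;Sec.\,3. Corollary~\ref{affine}\,(i) corresponds to the second
Bieberbach theorem in the form given by Lee and Raymond \cite{LR}.

(c) Affine actions of virtually polycyclic groups on nilpotent Lie groups were
constructed by Dekimpe \cite{De} and Baues \cite{Ba}; see also Wilking
\cite{Wil}. In that setting, rigidity of the hull is a known way to pass to a
finite extension, and Proposition~\ref{compactstep} is the counterpart for
compact extensions. Proposition~\ref{cyclicstep} carries out the idea of the
semisimple splitting (\cite{Wan}, \cite{Au}) for a single automorphism; the
case $\R^d\rtimes\Z$ appears in \cite{Lo3}\;Ex.\,4.12\,(a). What we add is the
observation that, along a CZ-series, these two steps suffice for all l.c.\
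groups of polynomial growth. In particular one never has to choose commuting
semisimple parts for a whole family of automorphisms.
\end{Rems}

\begin{Ex}
Let $G=\C\rtimes\R$, with $t$ acting as multiplication by $e^{it}$. A CZ-series
is
\[
\{0\}\subset\Z\subset\Z+i\Z\subset\C\subset\C\times2\pi\Z\subset G .
\]
The hulls of the four intermediate terms are $\R$, $\C$, $\C$ and $\C\times\R$,
all with $K$ trivial. The rotations appear only in the last, compact, step. It
lets $(z,t)\in G$ act on $N=\C\times\R$ by the screw motion
$(w,r)\mapsto(z+e^{it}w,\,t+r)$.
\end{Ex}

\begin{thebibliography}{Wan}
\bibitem[Au]{Au} L. Auslander, {\it An exposition of the structure of
solvmanifolds. Part I: Algebraic theory}, Bull. Amer. Math. Soc. 79 (1973),
227--261.
\bibitem[Ba]{Ba} O. Baues, {\it Infra-solvmanifolds and rigidity of subgroups
in solvable linear algebraic groups}, Topology 43 (2004), 903--924.
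\bibitem[Bor]{Bor} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer,
1991.
\bibitem[Bou]{Bou} N. Bourbaki, {\it Int\'egration, Chapitres 7 et 8}, Hermann,
1963.
\bibitem[Br]{Br} E. Breuillard, {\it Geometry of locally compact groups of
polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014),
669--732.
\bibitem[Co]{Co} Y. Cornulier, {\it Commability and focal locally compact
groups}, Indiana Univ. Math. J. 64 (2015), 115--150.
\bibitem[De]{De} K. Dekimpe, {\it Any virtually polycyclic group admits a
NIL-affine crystallographic action}, Topology 42 (2003), 821--832.
\bibitem[FG]{FG} D. Fried, W. M. Goldman, {\it Three-dimensional affine
crystallographic groups}, Adv. Math. 47 (1983), 1--49.
\bibitem[Gr]{Gr} M. Gromov, {\it Groups of polynomial growth and expanding
maps}, Publ. Math. IH\'ES 53 (1981), 53--73.
\bibitem[Gu]{Gu} Y. Guivarc'h, {\it Croissance polynomiale et p\'eriodes des
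fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.
\bibitem[HR]{HR} E. Hewitt, K. A. Ross, {\it Abstract Harmonic Analysis I},
2nd ed., Springer, 1979.
\bibitem[Ho]{Ho} G. Hochschild, {\it The Structure of Lie Groups}, Holden-Day,
1965.
\bibitem[Je]{Je} J. W. Jenkins, {\it Growth of connected locally compact
groups}, J. Funct. Anal. 12 (1973), 113--127.
\bibitem[LR]{LR} K. B. Lee, F. Raymond, {\it Rigidity of almost
crystallographic groups}, Contemp. Math. 44 (1985), 73--78.
\bibitem[Lo1]{Lo1} V. Losert, {\it On the structure of groups with polynomial
growth}, Math. Z. 195 (1987), 109--117.
\bibitem[Lo2]{Lo2} V. Losert, {\it On the structure of groups with polynomial
growth II}, J. London Math. Soc. (2) 63 (2001), 640--654.
\bibitem[Lo3]{Lo3} V. Losert, {\it On the structure of groups with polynomial
growth III}, arXiv:2002.09197.
\bibitem[Mor]{Mor} D. Witte Morris, {\it Ratner's Theorems on Unipotent Flows},
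Univ. of Chicago Press, 2005.
\bibitem[Mos]{Mos} G. D. Mostow, {\it Representative functions on discrete
groups and solvable arithmetic subgroups}, Amer. J. Math. 92 (1970), 1--32.
\bibitem[OV]{OV} A. L. Onishchik, E. B. Vinberg, {\it Lie Groups and Algebraic
Groups}, Springer, 1990.
\bibitem[Ra]{Ra} M. S. Raghunathan, {\it Discrete Subgroups of Lie Groups},
Springer, 1972.
\bibitem[Wan]{Wan} H.-C. Wang, {\it Discrete subgroups of solvable Lie groups
I}, Ann. of Math. (2) 64 (1956), 1--19.
\bibitem[Wil]{Wil} B. Wilking, {\it Rigidity of group actions on solvable Lie
groups}, Math. Ann. 317 (2000), 195--237.
\bibitem[Wit]{Wit} D. Witte, {\it Superrigid subgroups and syndetic hulls in
solvable Lie groups}, in: Rigidity in Dynamics and Geometry, Springer, 2002;
arXiv:math/0102034.
\end{thebibliography}

\end{document}
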